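\documentclass{amsart}

\usepackage{booktabs}
\usepackage{array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for distinct zeta zeros]{A short proof that more than
83.9\% of the zeros of the Riemann zeta function are distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $N(T)$ and $N_d(T)$ for the numbers of nontrivial zeros of the Riemann
zeta function up to height $T$, with and without multiplicity. We prove
unconditionally that $\liminf N_d(T)/N(T)\ge0.8391$. Knausg{\aa}rd obtained
$0.83900\ldots$ from an inequality for seven consecutive zeros, established
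by a computer search through sixty million boxes. Our proof needs no
computer. It has three steps. A separated set of zeros on the critical line
is estimated with a test function of Cohn--Elkies type, as one would do under
the Riemann hypothesis. The other zeros, together with their interaction with
this set, are estimated by a trace inequality. Completing a square then joins
the two estimates into a sum that Montgomery's pair-correlation theorem
evaluates. The numerical input consists of two piecewise linear functions
with small integer data.
\end{abstract}

\maketitle

\section{Introduction}

Write $N(T)$ for the number of nontrivial zeros $\rho$ of $\zeta(s)$ with
ordinate $\gamma\in(0,T]$, each counted as often as its multiplicity, and
$N_d(T)$ for the number obtained when each is counted once. The two numbers
are expected to be equal. On the Riemann hypothesis, Chirre, Gon\c{c}alves and
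de Laat~\cite{CGdL} showed that $\liminf N_d/N\ge0.8477$, and Xu~\cite{Xu}
has raised this to $0.8536$. (Xu also reports that a proof of the hypothesis
has been announced. We have not examined it and make no use of it.)

Without the hypothesis, the bounds $0.639$ of Farmer~\cite{Far} and $0.70$ of
Ki and Lee~\cite{KL} were followed in 2026 by $0.83625\ldots$. This came from
an argument of Claude, verified by Alp\"oge and Furman~\cite{AF} and simplified
by Lamzouri~\cite{Lam}. After a small improvement by Wang~\cite{Wang},
Knausg{\aa}rd reached $0.83699\ldots$ in~\cite{K1} and
\[
 \frac{1645064}{1960733}=0.83900459\ldots
\]
in~\cite[Theorem~1.1]{K2}; intermediate values are surveyed there. We know of
no other unconditional proof of the last bound. The one in~\cite{K2} rests on
$2^7$ inequalities in six real variables, which are verified by a search
through $60{,}467{,}309$ boxes. We give a proof that can be checked by hand,
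with a slightly larger constant.

\begin{theorem}\label{thm:main}
$\displaystyle\liminf_{T\to\infty}\frac{N_d(T)}{N(T)}\ \ge\ 0.8391\ >\
\frac{1645064}{1960733}.$
\end{theorem}

\begin{corollary}
The number $N_s(T)$ of simple zeros with $0<\gamma\le T$ satisfies
$\liminf N_s(T)/N(T)\ge0.6782$.
\end{corollary}

\begin{proof}
Sum $2-m$ over the distinct zeros, where $m$ is the multiplicity. Only the
simple zeros give positive terms, so $2N_d-N\le N_s$.
\end{proof}

\subsection*{The idea}
Rescale the zeros to a set $Z\subset\mathbb C$ of mean density one, with the
critical line as real axis, and put $t_Z(\alpha)=\sum_zm_ze^{2\pi i\alpha z}$,
where $m_z$ is the multiplicity. For a test function $G$ on $[-1,1]$, pair
correlation~\cite{Mon73,BGST} says in essence that
\[
 \int_{-1}^1G\,|t_Z|^2\,d\alpha\sim C(G)\,N,\qquad
 C(G)=G(0)+\int_{-1}^1|\alpha|\,G(\alpha)\,d\alpha .
\]
If the integral is at least $\sum_z(3m_z-2)=3N-2N_d$, then
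$\liminf N_d/N\ge(3-C(G))/2$.

Two kinds of test function give this lower bound. The first is the
autocorrelation of a probability density on an interval of length one, a
\emph{window}. It works for complex $Z$~\cite{AF,Lam}, but its constant is
never below the Montgomery--Taylor value $1.32749\ldots$~\cite{Mon75}. The
second is a positive definite function $V$ of integral one with $V\le0$
outside $[-1,1]$. Its constant can be as small as $1.3208$~\cite{CGdL}, but the
argument needs $Z$ to be real.

We use both. We split $Z$ into a separated real part $Y$ and a remainder $X$.
The set $Y$ is tested with $V$. The remainder and the cross term are tested
with a multiple $W$ of the autocorrelation of a window, and there is enough
room to give up a tenth of the term $|t_X|^2$. Thus we obtain a lower bound for
the integral of the left side of
\begin{equation}\label{eq:idea}
 V|t_Y|^2+2W\re\bigl(t_Y\overline{t_X}\bigr)+\tfrac9{10}W|t_X|^2
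 \ \le\ \Bigl(V+\frac{(V-W)^2}{\frac{11}{10}W-V}\Bigr)|t_Y+t_X|^2 .
\end{equation}
The inequality is a completed square, and its right side involves only $t_Z$.
\emph{The price for the zeros off the line is therefore quadratic in $V-W$},
and a rough fit of $W$ to $V$ suffices. For our functions $C(V)=1.32148\ldots$,
and the price is less than $0.00032$. The mismatch at $\alpha=0$, where pair
correlation has a point mass, is removed by using the density of $Y$.

\subsection*{What is new}
The new step is~\eqref{eq:idea}, together with the estimate that makes it
usable (Proposition~\ref{prop:split}). It replaces the seven-point inequality
of~\cite{K2}, its weights and storage function, and the summation over frames.
The other ingredients have the following sources.
\begin{enumerate}
\item The operator attached to the zeros, the treatment of a pair off the line
by its signature, and the count $3m-2$ are from~\cite{AF,Lam}. Clipping the
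eigenvalues at a level above $2$ is from~\cite{K1}.
\item Pairing off close zeros and applying the large sieve~\cite{Mon78} to the
rest is taken from~\cite{K2}. That paper credits the step to Freund, and
reports its use with multiplicities by D'Souza.
\item Lemma~\ref{lem:real} is the argument of~\cite{CGdL}, with the test
functions of Cohn and Elkies~\cite{CE}. Lemma~\ref{lem:low} is the usual
density term in linear programming bounds. Lemma~\ref{lem:sub} is a form of
Rotfel'd's trace inequality~\cite{Rot}.
\end{enumerate}

\subsection*{Organisation}
Section~\ref{sec:ineq} proves the inequalities for finite sets of points.
Section~\ref{sec:proof} applies them to the zeros, and Section~\ref{sec:cert}
contains the arithmetic. From the theory of the zeta function we use only the
symmetry of the zeros, the formula $N(T)\sim\frac T{2\pi}\log T$, and the
pair-correlation formula~\eqref{eq:BGST}.

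\section{The inequalities}\label{sec:ineq}

We write $e(x)=e^{2\pi ix}$, $\sinc x=\sin(\pi x)/(\pi x)$, $x_+=\max(x,0)$ and
$\hat f(x)=\int f(u)e(-ux)\,du$. The Fourier transform of $\sinc^2$ is the tent
$(1-|x|)_+$.

\subsection*{The two functions}
The window $f$ is zero outside $I=[-\frac12,\frac12]$, and $g$ is zero outside
$[0,\frac85]$. Divide each of these intervals into pieces of length $\frac15$.
The functions are linear on the pieces, with the following values at the
endpoints, from left to right:
\[
 f:\ \ \tfrac5{83}\,(11,17,19,19,17,11),\qquad
 g:\ \ \tfrac5{66}\,(0,9,16,15,14,12,3,-3,0).
\]
Both have integral one. Put $K=\hat f$, $\theta=\frac7{10}$,
$a=\frac9{14}\bigl(\frac{83}{66}\bigr)^2=1.01667\ldots$, and
\begin{gather*}
 V(\alpha)=\int g(u)g(u+\alpha)\,du,\qquad
 W(\alpha)=a\int f(u)f(u+\alpha)\,du,\\
 \Delta=\tfrac{11}{10}W-V,\qquad b=W(0)-V(0).
\end{gather*}
The functions $K$, $V$, $W$ are real, even and continuous, and $W(\alpha)=0$
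for $|\alpha|\ge1$. The numerical facts we need are these; they are proved in
Section~\ref{sec:cert}.

\begin{proposition}[the certificate]\label{prop:cert}
\leavevmode
\begin{enumerate}
\item[(a)] $f(u)\le\frac65\sinc^2(\theta u)$ for all real $u$, and
$K(x)^2\ge0.18$ for $|x|\le\theta$.
\item[(b)] $V(\pm1)=0$, and $V(\alpha)\le0$ for $|\alpha|\ge1$.
\item[(c)] $\Delta>0$ on $(-1,1)$, and $0<b<0.033<\Delta(0)$.
\item[(d)] The function $E=(V-W)^2/\Delta$ on $(-1,1)$ tends to $0$ at $\pm1$,
and
\[
 V(0)+\int_{-1}^1|\alpha|\,\bigl(V(\alpha)+E(\alpha)\bigr)\,d\alpha<1.3218 .
\]
\end{enumerate}
\end{proposition}

\subsection*{Real points}
A \emph{configuration} is a finite set $Z\subset\mathbb C$ with integer
multiplicities $m_z\ge1$, such that the set and the multiplicities are
invariant under conjugation. For real $\alpha$ put
\[
 t_Z(\alpha)=\sum_{z\in Z}m_ze(\alpha z),\qquad
 |Z|=\sum_{z\in Z}m_z,\qquad S(Z)=\sum_{z\in Z}(3m_z-2).
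\]
The invariance gives $\overline{t_Z(\alpha)}=t_Z(-\alpha)$.

\begin{lemma}[real points]\label{lem:real}
If $Y\subset\mathbb R$, then $\int_{-1}^1V|t_Y|^2\,d\alpha\ge S(Y)$.
\end{lemma}

\begin{proof}
We have $\hat V=|\hat g|^2$ and $\hat g(0)=1$. By
Proposition~\ref{prop:cert}(b),
\[
 \int_{-1}^1V|t_Y|^2\ge\int_{\mathbb R}V|t_Y|^2
 =\sum_{y,y'}m_ym_{y'}|\hat g(y-y')|^2\ge\sum_ym_y^2 .
\]
Finally $m^2\ge3m-2$ for every integer $m$.
\end{proof}

\begin{lemma}[low frequencies]\label{lem:low}
Let $\eta>0$ and $\omega_\eta(\alpha)=(1-|\alpha|/\eta)_+^2$. If $Y$ lies in a
real interval of length $N\ge1$ and $|Y|\le N$, then
\[
 \int\omega_\eta|t_Y|^2\,d\alpha\ \ge\ 2|Y|-N-O_\eta(\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $\Phi(x)=\sum_ym_y\,\eta\sinc^2(\eta(x-y))$. By Plancherel's theorem the
left side is $\int\Phi^2$. Enlarge the interval by $\sqrt N$ at each end, and
call the result $J$. The probability density $\eta\sinc^2(\eta x)$ has mass
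$O_\eta(N^{-1/2})$ on $|x|>\sqrt N$, so $\int_J\Phi\ge|Y|-O_\eta(\sqrt N)$. Now
integrate $\Phi^2\ge2\Phi-1$ over $J$.
\end{proof}

\subsection*{The operator}
Let $F_z(u)=\sqrt{f(u)}\,e(uz)\in L^2(I)$, and let $vw^*$ denote the operator
with kernel $v(u)\overline{w(u')}$. For a configuration $Z$ the operator
$A_Z=\sum_zm_zF_zF_{\bar z}^*$ has the kernel $\sqrt{f(u)f(u')}\,t_Z(u-u')$. It
is Hermitian of finite rank, and for any two configurations
\begin{equation}\label{eq:trace}
 \tr A_Z=|Z|,\qquad
 a\tr(A_ZA_{Z'})=\int_{-1}^1W\,t_Z\,\overline{t_{Z'}}\,d\alpha .
\end{equation}
If $Y$ is real, then $A_Y\succeq0$, and its nonzero eigenvalues are those of
the Gram matrix $\bigl(\sqrt{m_ym_{y'}}\,K(y-y')\bigr)$.

\begin{lemma}[separated points]\label{lem:sieve}
Let $Y$ be real, with multiplicities at most $2$ and with distinct points at
least $\theta$ apart. Then all eigenvalues of $A_Y$ lie in $[0,\frac{24}7]$.
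\end{lemma}

\begin{proof}
The transform of $\sinc^2(\theta u)$ is $\theta^{-1}(1-|x|/\theta)_+$, which
vanishes at $x=y-y'$ for $y\ne y'$. So by Proposition~\ref{prop:cert}(a) the
quadratic form of the Gram matrix satisfies
\[
 \int f(u)\Bigl|\sum_yc_y\sqrt{m_y}\,e(uy)\Bigr|^2du
 \le\frac6{5\theta}\sum_ym_y|c_y|^2\le\frac{24}7\sum_y|c_y|^2 .\qedhere
\]
\end{proof}

Define $\chi(x)=0$ for $x\le0$, $\chi(x)=6x-x^2$ for $0\le x\le3$, and
$\chi(x)=9$ for $x\ge3$. This function is nondecreasing, and it is concave on
$[0,\infty)$. For a Hermitian operator $Q$ of finite rank let $n_-(Q)$ be the
number of its negative eigenvalues, and put
\[
 s(Q)=6\tr Q-\tr\chi(Q)-\tfrac23\,n_-(Q).
\]

\begin{lemma}[superadditivity]\label{lem:sub}
If $Q=\sum_kQ_k$ is a finite sum of Hermitian operators of finite rank, then
$s(Q)\ge\sum_ks(Q_k)$.
\end{lemma}

\begin{proof}
Diagonalise each $Q_k$. This gives $Q=\sum_j\mu_jv_jv_j^*$ with unit vectors
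$v_j$, where the $\mu_j$ are the nonzero eigenvalues of all the $Q_k$. The form
of $Q$ is nonnegative on the vectors orthogonal to every $v_j$ with $\mu_j<0$.
Hence $n_-(Q)\le\sum_kn_-(Q_k)$.

Let $Q'$ be the sum of the terms with $\mu_j>0$. Then $Q\preceq Q'$, so
$\tr\chi(Q)\le\tr\chi(Q')$ by the min-max principle. The nonzero eigenvalues of
$Q'$ are those of the Gram matrix $\Gamma$ of the vectors $\sqrt{\mu_j}\,v_j$
with $\mu_j>0$, and $\Gamma_{jj}=\mu_j$. By concavity and Jensen's inequality,
$\chi(\Gamma)_{jj}\le\chi(\mu_j)$. Summing over $j$ gives
$\tr\chi(Q)\le\sum_k\tr\chi(Q_k)$.
\end{proof}

\begin{proposition}[splitting]\label{prop:split}
Every configuration $Z$ is a disjoint union of a real configuration $Y$ and a
configuration $X$ such that
\begin{equation}\label{eq:split}
 \int_{-1}^1W\Bigl(2\re\bigl(t_Y\overline{t_X}\bigr)+\tfrac9{10}|t_X|^2\Bigr)d\alpha
 \ \ge\ S(X)+2b\,|X| .
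\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the union of the following \emph{blocks}: the nonreal pairs
$\{z,\bar z\}$; the real points of multiplicity at least three; and, among the
other points, the members of a maximal family of disjoint pairs at distance
less than $\theta$. By maximality, Lemma~\ref{lem:sieve} applies to
$Y=Z\setminus X$.

\emph{Reduction to blocks.} Put $P=A_Y$ and $Q=A_X$. By~\eqref{eq:trace} the
left side of~\eqref{eq:split} is
$\frac9{10}a\bigl(\tr Q^2+\frac{20}9\tr PQ\bigr)$. Let $x$ be an eigenvalue of
$Q$ with unit eigenvector $v$. It contributes
$x^2+\frac{20}9x\langle v,Pv\rangle$ to the bracket, and
$0\le\langle v,Pv\rangle\le\frac{24}7$. If $x\ge0$, the contribution is at
least $x^2\ge6x-\chi(x)$. If $x<0$, it is at least
\[
 x^2+\tfrac{160}{21}x\ \ge\ 6x-\bigl(\tfrac{17}{21}\bigr)^2\ \ge\ 6x-\tfrac23 .
\]
So the bracket is at least $s(Q)$, and by Lemma~\ref{lem:sub} at least
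$\sum_Bs(A_B)$, where $B$ runs over the blocks. Since $\frac9{10}a>0.915$ and
$2b<0.066$, it is enough to show for each block that
\begin{equation}\label{eq:block}
 0.915\,s(A_B)\ \ge\ S(B)+0.066\,|B| .
\end{equation}

\emph{A nonreal pair of multiplicity $m$.} Here
$A_B=\frac m2(v_+v_+^*-v_-v_-^*)$ with $v_\pm=F_z\pm F_{\bar z}$. This operator
has trace $2m$ and at most one eigenvalue of each sign. Therefore
$s(A_B)\ge12m-9-\frac23$, and~\eqref{eq:block} follows from
$10.98\,m-8.845\ge6.132\,m-4$, which holds for $m\ge1$.

\emph{A real point of multiplicity $m\ge3$.} The only nonzero eigenvalue is
$m$, so $s(A_B)=6m-9$. Now~\eqref{eq:block} reads
$5.49\,m-8.235\ge3.066\,m-2$, which holds for $m\ge3$.

\emph{A close pair $y,y'$ with multiplicities $m,m'\le2$.} Put $k=|K(y-y')|$,
so that $k^2\ge0.18$. The Gram matrix has the eigenvalues
\[
 x_{1,2}=\tfrac12\Bigl(m+m'\pm\sqrt{(m-m')^2+4mm'k^2}\Bigr)\ \ge0,
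\]
and $s(A_B)=\psi(x_1)+\psi(x_2)$ with $\psi(x)=6x-\chi(x)$. As $\psi$ is convex
on $[0,\infty)$, this is a nondecreasing function of $k$. At $k^2=0.18$ both
eigenvalues are at most $2+2\sqrt{0.18}<3$, and there $\psi(x)=x^2$. Hence
$s(A_B)\ge m^2+m'^2+0.36\,mm'$. For $\{m,m'\}=\{1,1\}$, $\{1,2\}$, $\{2,2\}$
the left side of~\eqref{eq:block} is thus at least $2.159$, $5.233$, $8.637$,
while the right side is $2.132$, $5.198$, $8.264$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Pair correlation.} Put $L=\log T$ and $N=N(T)\sim TL/2\pi$. We quote the
unconditional form of Montgomery's theorem due to Baluyot, Goldston, Suriajaya
and Turnage-Butterbaugh~\cite[Lemma~5]{BGST}. If $r$ is a fixed real, even,
integrable function that is supported in $[-1,1]$ and Lipschitz at $0$, then
\begin{equation}\label{eq:BGST}
 \sum_{\rho,\rho'}\frac4{4-(\rho-\rho')^2}\int r(\alpha)T^{\alpha(\rho-\rho')}d\alpha
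 =\Bigl(r(0)+\int|\alpha|\,r(\alpha)\,d\alpha+o(1)\Bigr)N .
\end{equation}
Here $\rho$ and $\rho'$ run over all nontrivial zeros with ordinates in
$(0,T]$, with multiplicity.

Fix $0<\lambda<1$. Let $Z$ consist of the points
$z_\rho=\lambda L(\rho-\frac12)/(2\pi i)$ for these zeros, with their
multiplicities. Since $\overline{z_\rho}=z_{1-\bar\rho}$, this is a
configuration. It has $|Z|=N$ and $S(Z)=3N-2N_d(T)$. Its real points lie in
$[0,\lambda TL/2\pi]$, hence in $[0,N]$ for large $T$.

\begin{proposition}\label{prop:energy}
If $G$ is real, even, continuous and supported in $[-1,1]$, then
\[
 \int G\,|t_Z|^2\,d\alpha
 =\Bigl(\frac{G(0)}\lambda+\lambda\int|\alpha|\,G(\alpha)\,d\alpha+o(1)\Bigr)N .
\]
\end{proposition}

\begin{proof}
Let $\Theta(\alpha)=t_Z(\alpha/\lambda)=\sum_\rho T^{\alpha(\rho-1/2)}$, so that
$|\Theta(\alpha)|^2=\sum_{\rho,\rho'}T^{\alpha(\rho-\rho')}$. First let $r$ be
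real, smooth, even and compactly supported in $(-1,1)$. We remove the weight
in~\eqref{eq:BGST} as in~\cite[Section~3]{Lam}. Two integrations by parts give
\[
 \int\Bigl(r-\frac{r''}{4L^2}\Bigr)T^{\alpha\xi}\,d\alpha
 =\frac{4-\xi^2}4\int r\,T^{\alpha\xi}\,d\alpha\qquad(\xi\in\mathbb C).
\]
Applying~\eqref{eq:BGST} to $r$ and to $r''$ we therefore get
\[
 \int r\,|\Theta|^2\,d\alpha=\Bigl(r(0)+\int|\alpha|\,r\,d\alpha+o(1)\Bigr)N .
\]
As $|\Theta|^2\ge0$, approximation from above and below extends this to
continuous even $r$ supported in $[-\lambda,\lambda]$. Take
$r(\alpha)=\lambda^{-1}G(\alpha/\lambda)$.
\end{proof}

\emph{Completing the square.} For $0<\eta<1$ put $V_\eta=V+b\,\omega_\eta$ and
$\Delta_\eta=\Delta-b\,\omega_\eta$. By Proposition~\ref{prop:cert}(c), for all
small $\eta$ the function $\Delta_\eta$ is positive on $(-1,1)$, and on
$[-\eta,\eta]$ it is bounded below by a positive constant independent of
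$\eta$. Define
\[
 G_\eta=V_\eta+\frac{(V_\eta-W)^2}{\Delta_\eta}\quad\text{on }(-1,1),\qquad
 G_\eta=0\quad\text{elsewhere}.
\]
These functions are even and uniformly bounded, and $G_\eta=V+E$ for
$\eta\le|\alpha|<1$. They are continuous by Proposition~\ref{prop:cert}(b)
and~(d). Since $V_\eta(0)=W(0)$, we have $G_\eta(0)=V(0)+b$.

Split $Z$ into $Y$ and $X$ by Proposition~\ref{prop:split}. Substituting
$t_Y=t_Z-t_X$, we find on $(-1,1)$ that
\begin{align*}
 V_\eta|t_Y|^2&+W\Bigl(2\re\bigl(t_Y\overline{t_X}\bigr)+\tfrac9{10}|t_X|^2\Bigr)\\
 &=V_\eta|t_Z|^2+2(W-V_\eta)\re\bigl(t_Z\overline{t_X}\bigr)-\Delta_\eta|t_X|^2
 \ \le\ G_\eta|t_Z|^2 .
\end{align*}

\emph{Conclusion.} Integrate this inequality over $(-1,1)$. By
Lemmas~\ref{lem:real} and~\ref{lem:low} and by~\eqref{eq:split},
\begin{align*}
 \int G_\eta|t_Z|^2\,d\alpha
 &\ \ge\ S(Y)+b\,(2|Y|-N)+S(X)+2b\,|X|-O_\eta(\sqrt N)\\
 &\ =\ (3+b)N-2N_d(T)-O_\eta(\sqrt N).
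\end{align*}
Proposition~\ref{prop:energy} now yields
\[
 2\liminf_{T\to\infty}\frac{N_d(T)}{N(T)}\ \ge\
 3+b-\frac{V(0)+b}\lambda-\lambda\int|\alpha|\,G_\eta(\alpha)\,d\alpha .
\]
Let $\lambda\to1$ and $\eta\to0$. The terms with $b$ cancel, and by
Proposition~\ref{prop:cert}(d) the limit of the right side exceeds
$3-1.3218=2\cdot0.8391$. \qed

\section{The certificate}\label{sec:cert}

This section proves Proposition~\ref{prop:cert}.

\emph{The window.} From $\sin^2x\ge x^2-x^4/3$ we get
$\sinc^2(\theta u)\ge1-1.62\,u^2$. At $|u|=0.1$, $0.3$, $0.5$ the concave
function $\frac65(1-1.62\,u^2)$ is at least $1.18$, $1.025$, $0.714$. These
numbers exceed the values $\frac{95}{83}$, $\frac{85}{83}$, $\frac{55}{83}$ of
$f$. As $f$ is linear between these points, the first claim of~(a) follows.

The function $K(x)=\int_If(u)\cos(2\pi ux)\,du$ decreases on $[0,1]$, because
$f\ge0$. Integration by parts gives
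\[
 \frac{83}5K(x)=11\,\frac{\sin\pi x}{\pi x}
 +\frac{10\cos\frac{\pi x}5+20\cos\frac{3\pi x}5-30\cos\pi x}{2\pi^2x^2}.
\]
At $x=\theta$ the right side exceeds
\[
 11\cdot\frac{0.8}{2.2}+\frac{10\cdot0.9+20\cdot0.24+30\cdot0.58}{9.7}>7.2 .
\]
So $K(\theta)>0.43>\sqrt{0.18}$, which completes~(a).

\emph{The autocorrelations.} On each interval $[\frac j5,\frac{j+1}5]$ the
functions $V$ and $W$ are cubic polynomials. We write a cubic $q$ in the
variable $\sigma=5\alpha-j\in[0,1]$ in the Bernstein basis
$\beta_i=\binom3i\sigma^i(1-\sigma)^{3-i}\ge0$, $0\le i\le3$. Its coefficients
are
\begin{equation}\label{eq:bern}
 q(0),\qquad q(0)+\tfrac13q'(0),\qquad q(1)-\tfrac13q'(1),\qquad q(1).
\end{equation}
With $\varepsilon=5/(84\cdot66^2)=1/73180.8$, define $v_{ji}$ and $w_{ji}$ by
\[
 V=14\varepsilon\sum_iv_{ji}\beta_i,\qquad W=9\varepsilon\sum_iw_{ji}\beta_i
 \qquad\text{on }[\tfrac j5,\tfrac{j+1}5].
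\]

The function $g$ is a sum of translated tents. Hence
$V(\alpha)=\frac5{66^2}\sum_k\tau_kM(5\alpha-k)$, where $M$ is the convolution
of the tent with itself, and $\tau_k=\tau_{-k}$ is the autocorrelation of the
sequence $(9,16,15,14,12,3,-3)$:
\[
 (\tau_0,\dots,\tau_6)=(920,\,789,\,545,\,321,\,111,\,-21,\,-27),\qquad
 \tau_k=0\quad(k\ge7).
\]
On the four unit intervals of $[-2,2]$ the function $6M$ has the coefficients
$(0,0,0,1)$, $(1,2,4,4)$, $(4,4,2,1)$, $(1,0,0,0)$. So $v_{j0},\dots,v_{j3}$ are
\[
 \tau_{j-1}+4\tau_j+\tau_{j+1},\qquad4\tau_j+2\tau_{j+1},\qquad
 2\tau_j+4\tau_{j+1},\qquad\tau_j+4\tau_{j+1}+\tau_{j+2}.
\]
For $j=5,6,7$ this gives $(0,-138,-150,-129)$, $(-129,-108,-54,-27)$ and
$(-27,0,0,0)$, and for larger $j$ it gives zeros. This proves~(b).

Next, $f(u)=\frac5{83}\,p(5u+\frac52)$ on $I$, where
$p(y)=11+\sum_{k=0}^4c_k(y-k)_+$ for $y\ge0$ and $c=(6,-4,-2,-2,-4)$. Since $f$
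is even, for $0\le\alpha\le1$ we have $W(\alpha)=9\varepsilon H(5-5\alpha)$ with
\[
 H(y)=6\int_0^yp(x)p(y-x)\,dx
 =726\,y+\sum_{k=0}^4\bigl(66\,c_k(y-k)_+^2+c'_k(y-k)_+^3\bigr)
\]
for $0\le y\le5$. Here $c'=(36,-48,-8,-8,-28)$ is the beginning of the
convolution of $c$ with itself. At $y=0,1,\dots,5$,
\begin{align*}
 H&=0,\ 1158,\ 3012,\ 5134,\ 7140,\ 8446,\\
 \tfrac13H'&=242,\ 542,\ 690,\ 718,\ 610,\ 242 ,
\end{align*}
and~\eqref{eq:bern} gives the $w_{ji}$. Table~\ref{tab:data} lists the results.

\begin{table}[ht]
\caption{Bernstein coefficients on $[\frac j5,\frac{j+1}5]$. In each group the
columns are $i=0,1,2,3$.}
\label{tab:data}
\begin{tabular}{c@{\qquad}rrrr@{\qquad}rrrr}\toprule
$j$ & \multicolumn{4}{c}{$v_{ji}$} & \multicolumn{4}{c}{$w_{ji}$}\\\midrule
$0$ & $5258$ & $5258$ & $4996$ & $4621$ & $8446$ & $8204$ & $7750$ & $7140$\\
$1$ & $4621$ & $4246$ & $3758$ & $3290$ & $7140$ & $6530$ & $5852$ & $5134$\\
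$2$ & $3290$ & $2822$ & $2374$ & $1940$ & $5134$ & $4416$ & $3702$ & $3012$\\
$3$ & $1940$ & $1506$ & $1086$ & $744$ & $3012$ & $2322$ & $1700$ & $1158$\\
$4$ & $744$ & $402$ & $138$ & $0$ & $1158$ & $616$ & $242$ & $0$\\\midrule
$j$ & \multicolumn{4}{c}{$\delta_{ji}=14v_{ji}-9w_{ji}$}
    & \multicolumn{4}{c}{$h_{ji}$}\\\midrule
$0$ & $-2402$ & $-224$ & $194$ & $434$ & $577$ & $7$ & $6$ & $32$\\
$1$ & $434$ & $674$ & $-56$ & $-146$ & $32$ & $88$ & $1$ & $5$\\
$2$ & $-146$ & $-236$ & $-82$ & $52$ & $5$ & $14$ & $2$ & $2$\\
$3$ & $52$ & $186$ & $-96$ & $-6$ & $2$ & $19$ & $6$ & $1$\\
$4$ & $-6$ & $84$ & $-246$ & $0$ & $1$ & $15$ & $131$ & $0$\\\bottomrule
\end{tabular}
\end{table}

\emph{The mismatch.} The coefficients of $V-W$ are $\varepsilon\delta_{ji}$,
and those of $\Delta$ are $\varepsilon(0.9\,w_{ji}-\delta_{ji})$. The latter are
positive, except that both vanish for $(j,i)=(4,3)$. So $\Delta>0$ on $[0,1)$.
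Also $b=2402\,\varepsilon=0.0328\ldots$ and
$\Delta(0)=10003.4\,\varepsilon>0.13$. This proves~(c).

The entry $h_{ji}$ of the table is $\delta_{ji}^2/(0.9\,w_{ji}-\delta_{ji})$
rounded up to an integer, with $h_{43}=0$. By the Cauchy--Schwarz inequality,
\[
 \Bigl(\sum_i\delta_{ji}\beta_i\Bigr)^2\le
 \Bigl(\sum_ih_{ji}\beta_i\Bigr)\Bigl(\sum_i(0.9\,w_{ji}-\delta_{ji})\beta_i\Bigr).
\]
Thus $0\le E\le\varepsilon\sum_ih_{ji}\beta_i$ on the $j$th interval. In
particular $E(\alpha)\to0$ as $\alpha\to1$.

\emph{The integrals.} On the $j$th interval
$2\int\alpha\,\beta_i\,d\alpha=(5j+i+1)/250$. Summing the table row by row,
\begin{align*}
 \sum_{j,i}(5j+i+1)\,v_{ji}&=49246+117122+128076+90326+27642=412412,\\
 \sum_{j,i}(5j+i+1)\,h_{ji}&=737+861+277+482+3364=5721 .
\end{align*}
Therefore
\begin{align*}
 V(0)+\int_{-1}^1|\alpha|\,V\,d\alpha
 &=14\varepsilon\Bigl(5258+\frac{412412}{250}\Bigr)=\frac{892}{675}<1.321482,\\
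 \int_{-1}^1|\alpha|\,E\,d\alpha&\le\frac{5721\,\varepsilon}{250}<0.000313 .
\end{align*}
The sum is less than $1.3218$, which proves~(d). \qed

\section{Verification and scope of this work}

The proof has not been formalised. Every number in it can be recomputed from
the values of $f$ and $g$ by the steps shown, and two sums serve as checks on
Table~\ref{tab:data}. The identity $\int W=a$ requires the entries $w_{ji}$ to
add up to $12\cdot83^2=82668$. The identity $\int V=1$ requires the entries
$v_{ji}$, including the rows $j=5,6,7$, to add up to $12\cdot66^2=52272$. Both
sums are correct.

The values of $g$ come from rounding an approximate minimiser of $C(V)$ while
keeping $V(1)=0$. The window was then chosen to make $W$ close to $V$. We do
not claim that either choice is optimal.

This paper reproves Theorem~1.1 and Corollary~1.2 of~\cite{K2}, with larger
constants. It does not treat the further theorems of~\cite{K2}, which concern
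the critical line. Our argument uses that a pair of zeros off the line counts
as two distinct zeros, which is what leaves room in~\eqref{eq:block} for such a
pair.

\begin{thebibliography}{99}

\bibitem{AF} L.~Alp\"oge and R.~Furman, \emph{More than two thirds of the zeros
of the Riemann zeta function are simple and on the critical line},
arXiv:2608.13637 (2026).

\bibitem{BGST} S.~A.~C. Baluyot, D.~A. Goldston, A.~I. Suriajaya and C.~L.
Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair
correlation of zeros of the Riemann zeta-function}, Acta Arith. \textbf{214}
(2024), 357--376; arXiv:2306.04799.

\bibitem{CGdL} A.~Chirre, F.~Gon\c{c}alves and D.~de Laat, \emph{Pair
correlation estimates for the zeros of the zeta function via semidefinite
programming}, Adv. Math. \textbf{361} (2020), 106926.

\bibitem{CE} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings
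I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem{Far} D.~W. Farmer, \emph{Counting distinct zeros of the Riemann
zeta-function}, Electron. J. Combin. \textbf{2} (1995), R1.

\bibitem{KL} H.~Ki and Y.~Lee, \emph{Zeros of the derivatives of the Riemann
zeta-function}, Funct. Approx. Comment. Math. \textbf{47} (2012), 79--87.

\bibitem{K1} K.~M. Knausg{\aa}rd, \emph{More than 83.69\% of the zeros of the
Riemann zeta function are distinct}, arXiv:2609.33043 (2026).

\bibitem{K2} K.~M. Knausg{\aa}rd, \emph{More than 83.9\% of the zeros of the
Riemann zeta function are distinct and more than 67.35\% are simple and on the
critical line}, arXiv:2610.08965 (2026).

\bibitem{Lam} Y.~Lamzouri, \emph{A new proof that more than $2/3$ of the zeros
of the Riemann zeta function are simple and on the critical line},
arXiv:2609.02882 (2026).

\bibitem{Mon73} H.~L. Montgomery, \emph{The pair correlation of zeros of the
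zeta function}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973,
181--193.

\bibitem{Mon75} H.~L. Montgomery, \emph{Distribution of the zeros of the
Riemann zeta function}, Proc. Internat. Congress Math. (Vancouver, 1974),
Vol.~1, 1975, 379--381.

\bibitem{Mon78} H.~L. Montgomery, \emph{The analytic principle of the large
sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem{Rot} S.~Yu. Rotfel'd, \emph{The singular values of a sum of completely
continuous operators}, Topics in Mathematical Physics \textbf{3}, Consultants
Bureau, 1969, 73--78.

\bibitem{Wang} B.~Wang, \emph{Proportions of the non-trivial zeros of the
Riemann zeta function}, arXiv:2609.24167 (2026).

\bibitem{Xu} Y.~Xu, \emph{Simple zeros of the Riemann zeta-function: a local
multiplicity test and long mixed moments}, arXiv:2611.34546 (2026).

\end{thebibliography}

\end{document}
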